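# Arrows of time on light rays inside Schwarzschild and Kerr black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each light ray is given its own arrow of time. No continuity is assumed, and the only requirement is that no signal returns to the event where it started. We show that, in any space-time, direct and reversed beams can meet only on one-way photon surfaces. This yields a classification of the causal scenarios inside the Schwarzschild horizon. They are labelled by a monotone function, and the two scenarios of Gawełczyk, Polonyi, Radosz and Siwek are the extreme cases. Any rotation removes this freedom. In Kerr space-time the absence of loops fixes all arrows up to a global reversal, apart from a nowhere dense family of disjoint achronal rays.

## I. Introduction

The metric tells us which pairs of events can be joined by light. It does not tell us which event of a pair is the emission. This is usually settled by requiring the arrow of time to vary continuously. Gawełczyk, Polonyi, Radosz and Siwek [1] dropped that requirement at the Schwarzschild horizon and observed that outgoing rays in the interior inherit no arrow from the exterior. They described a *continuous* scenario, which is the usual one, and a *discontinuous* scenario, in which these rays run backwards and a radial rod loses two-way communication on entering the hole. Their work leaves open whether there are other scenarios, which of them are free of causal paradoxes, and whether the ambiguity survives without spherical symmetry.

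Later studies of signals between falling observers [2–4] use the usual time orientation. The interior future cones have recently been reconsidered by reflecting radial geodesics [5]. In causality theory, chains of null segments generate the causal relation of a distinguishing space-time [6], but there the arrows are given in advance. The idea of ordering a net of causal chains, none of which closes, goes back to Reichenbach [7].

A second line of work concerns *photon surfaces*. These are timelike hypersurfaces that contain their tangent null geodesics, or equivalently, totally umbilic timelike hypersurfaces [8,9]. They have been classified in the Schwarzschild exterior [10], and the spherically symmetric ones have been followed through the horizon [11]. Complete, spatially bounded ones are absent from the Kerr exterior [12]. To our knowledge, their connection with the arrow of time has not been noticed.

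Our aim is to answer the three questions above, for all rays and without any regularity assumption on the arrows. The main step is to show that the absence of loops by itself produces smooth photon surfaces wherever the arrows are substantially nonstandard.

Section II defines scenarios and finds which arrows are fixed from outside. Section III proves the general structure theorem. Section IV classifies the Schwarzschild scenarios and discusses extended bodies. Section V proves uniqueness for rotating black holes, and Section VI contains the conclusions.

## II. Above the horizon

A space-time is a smooth, connected, time-oriented four-dimensional Lorentzian manifold of signature $(+,-,-,-)$. The time orientation serves only as a reference. We write $x\ll y$ if a future-directed timelike curve runs from $x$ to $y$.

A *ray* is an inextendible null geodesic. Nearness of rays means nearness of their initial points and directions. A *scenario* assigns an orientation, the arrow, to every ray. A ray is *direct* if its arrow points to the future, and *reversed* otherwise. A *signal* is a finite chain of ray segments, each followed along its arrow, such as Alice and Bob could set up with relays. A scenario is *consistent* if no signal returns to its starting event.

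Let $D_+$ be the set of events lying on a ray that has a neighbourhood consisting of direct rays. Define $D_-$ in the same way with reversed rays. Both sets are open. Their intersection
$$X=D_+\cap D_-$$
is the region where direct and reversed beams meet.

As in [1], Schwarzschild space-time means the Kruskal region $u+v>0$, consisting of one exterior, its future horizon and the interior. The metric is
$$ds^2=-F\,dt^2+\frac{dr^2}{F}-r^2d\Omega^2,\qquad F=\frac{r_S}{r}-1,$$
and $r_*=r+r_S\ln|1-r/r_S|$. A future-directed ray with tangent $k$ has Killing energy $E=g(\partial_t,k)$ and total angular momentum $L\ge0$. In the interior, where $F>0$,
$$\dot t=-\frac EF,\qquad \dot r=-\sqrt{E^2+FL^2/r^2}. \tag{1}$$

If $E>0$, the advanced time $t+r_*$ has the bounded derivative $L^2/[r^2(E+|\dot r|)]$ near the horizon. Traced backwards, such a ray crosses into the exterior. Every ray in the exterior has $E>0$. Observations outside therefore fix the arrows of exactly the rays with $E>0$, and in Schwarzschild space-time we always take these rays to be direct.

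In the continuous scenario all other rays are direct too. In the discontinuous scenario the Killing energy stays positive along the arrow, so the rays with $E<0$ are reversed. For radial rays this is the prescription of [1], and we use the same rule for nonradial ones.

The question is nontrivial only because some rays never visit the exterior. If a Cauchy surface precedes the formation of the black hole, every ray crosses it and the exterior fixes every arrow.

## III. One-way surfaces

**Theorem 1.** *In a consistent scenario on any space-time the following hold.*

*(a) $D_+\cup D_-$ is dense. For every neighbourhood $U$ of an event $p$, the events reached from $p$ by signals within $U$ contain a nonempty open set. So do the events from which $p$ can be reached within $U$.*

*(b) At most one reversed ray passes through an event of $D_+\setminus X$. At most one direct ray passes through an event of $D_-\setminus X$.*

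*(c) Through every event of $X$ passes a smooth photon surface $W\subset X$ that contains each of its tangent rays entirely. It has a conormal field that is positive on the arrow of every transversal ray.*

We call such a surface a *wall*. Signals cross a wall in one direction only.

### A. Sets that signals cannot leave

Let $H$ be any set that signals cannot leave. Along each ray, membership in $H$ changes at most once. Call the interior points of $H$ *inner*, and those of its complement *outer*. We repeatedly use two elementary facts: three distinct null directions are linearly independent, and two distinct null directions are never orthogonal.

The first lemma adapts the standard argument for achronal boundaries [13].

**Lemma 1.** *Let $q\in\partial H$. Suppose that the forward local flows of four smooth vector fields, independent at $q$, preserve $H$. Then near $q$ the set $\partial H$ is a Lipschitz graph with inner points on one side and outer points on the other.*

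*Proof.* Choose coordinates in which the fields equal $\partial_1,\dots,\partial_4$ at $q$. Let $\Phi_x(s)$ be the result of following the four flows from $x$ for times $s_1,\dots,s_4$. By the inverse function theorem with parameters, any $x,y$ near $q$ satisfy $y=\Phi_x(s)$ with $|s-(y-x)|\le|y-x|/4$.

If $y-x$ lies in the open convex cone $K=\{z:\ z_i>|z|/4\text{ for all }i\}$, then all $s_i$ are positive. Hence, locally, $x+K$ is inner for $x\in\overline H$, and $x-K$ is outer for $x$ in the closure of the complement. This cone condition makes $\partial H$ a Lipschitz graph in the direction $(1,1,1,1)$. ∎

A point of such a graph is *regular* if the graph is differentiable there. By Rademacher's theorem almost every point is regular. At a regular point, $\xi$ denotes a conormal pointing into $H$.

For $q\in\partial H$ we divide the sphere of future null directions at $q$ as follows.

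- $A_+(q)$ contains the directions whose ray has an inner point after $q$ or an outer point before $q$.
- $A_-(q)$ is defined by exchanging "inner" and "outer".
- $Z(q)$ contains the remaining directions. Their rays lie entirely in $\partial H$.

Here "before" and "after" refer to the reference time orientation.

**Lemma 2.**

*(i) $A_+(q)$ and $A_-(q)$ are disjoint, and membership in either is an open condition jointly in $q\in\partial H$ and the direction.*

*(ii) If either set is nonempty, the conclusion of Lemma 1 holds at $q$.*

*(iii) Let $q$ be regular. A ray with $\xi(k)\ne0$ meets $\partial H$ only at $q$. If $\xi$ is spacelike, both $A_\pm(q)$ are nonempty and $Z(q)$ is the circle $\xi(k)=0$. If $\xi$ is causal, one of $A_\pm(q)$ is empty.*

*Proof.* (i) Openness follows from the continuous dependence of geodesics on initial data. A ray belonging to both sets has either an inner and an outer point on the same side of $q$, or two points of the same type on opposite sides. Arbitrarily near $q$ there are points in $H$ and points not in $H$. Moving the ray to pass through a suitable one makes its membership change twice, which is impossible.

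(ii) Suppose the ray has an inner point after $q$. Every nearby ray is in $H$ at that parameter value, so at earlier values it can enter $H$ but cannot leave it. Choose four independent nearby null directions and extend them to null geodesic vector fields. Lemma 1 applies. The other three cases are the same, with the signs of the fields reversed for $A_-$.

(iii) A transversal ray has inner and outer points arbitrarily near $q$, on opposite sides. Thus $\{\pm\xi(k)>0\}\subset A_\pm(q)$. At any other boundary point of this ray, an inner and an outer point would lie on the same side, contrary to (i). If $\xi$ is spacelike, the circle $\xi(k)=0$ lies in the closure of both caps, so by (i) it belongs to $Z(q)$. If $\xi$ is causal, one cap is dense in the sphere, so the opposite set is empty. ∎

Let $W$ be the set of $q\in\partial H$ for which both $A_\pm(q)$ are nonempty. It is open in $\partial H$.

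**Lemma 3.** *$W$ is a smooth photon surface that locally separates inner from outer points. If $x\in\partial H$ is joined to an event of $W$ by a null segment in a convex normal neighbourhood, then $x\in W$. Every ray tangent to $W$ lies in $W$.*

*Proof.* For $y\in W$ the set $Z(y)$ disconnects the sphere, so it is infinite. Given $q\in W$, choose three rays from $Z(q)$, and on them points $y_i\ne q$ in $W$, close to $q$. Through each $y_i$ choose a second ray $c_i$ from $Z(y_i)$. It crosses the light cone of $q$ transversally.

By the implicit function theorem, each $x$ near $q$ is joined by a null segment to a point of $c_i$ near $y_i$, smoothly in $x$. The initial tangents of these segments form three smooth, independent vector fields $Y_i$. Their integral curves run along the segments.

At a regular point $x\in W$ near $q$, the ray in direction $Y_i(x)$ meets $\partial H$ twice. By Lemma 2(iii) it lies in $\partial H$. Regular points are dense and $\partial H$ is closed, so the same holds for every $x\in W$ near $q$. Thus the three flows locally preserve $\partial H$.

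Composing these flows from $q$ gives a smooth three-dimensional submanifold of $\partial H$. By invariance of domain, it is a neighbourhood of $q$ in the Lipschitz graph $\partial H$. Hence $W$ is smooth. Lemma 2(iii) now shows that $W$ is timelike and that its tangent rays lie in $\partial H$. So $W$ is a photon surface.

Next let $x\in\partial H$ be joined to $y\in W$ as stated, with $x\neq y$. Near $y$ the light cone of $x$ is a smooth null hypersurface, so it is transversal to the timelike surface $W$. One half of this cone therefore contains both inner and outer points, which gives $x\in W$.

Finally, a ray tangent to $W$ lies in $\partial H$. The parameter values at which it is in $W$ form an open set, and by the preceding paragraph also a closed one. ∎

### B. Proof of Theorem 1

Let $H$ consist of $p$ and all events reached from $p$ by signals. By consistency, every ray through $p$, followed along its arrow, enters $H$ exactly at $p$. In particular $p\in\partial H$.

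*Parts (b) and (c).* Let $p\in D_+$. An open family of direct rays through a neighbourhood of $p$ supplies the four fields of Lemma 1. So near $p$ the boundary is a Lipschitz graph $\rho=0$, where $\rho=w-h(z)$ in suitable coordinates $(z,w)$ and $\rho>0$ at inner points. At regular points near $p$, $\xi$ is nonnegative on an open set of future null directions. If it is causal, it is therefore nonnegative on the whole future cone.

If $p\in W$, the arrows of all transversal rays point into $H$. Open families of both direct and reversed rays then pass through every point of $W$, so $W$ is a wall and $p\in X$. It remains to prove that $p\in W$ whenever two reversed rays pass through $p$.

Suppose that there are two such rays and that $p\notin W$. A reversed ray through $p$ cannot belong to $A_+(p)$, and a direct one cannot belong to $A_-(p)$. One of these sets is empty, and there are at least two rays of each kind. Hence two distinct rays $\gamma_1,\gamma_2$ through $p$ lie in $\partial H$. Parametrize them towards the future from $p$, with tangents $k_1,k_2$.

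We claim that $W$ accumulates at $p$. Otherwise all regular points near $p$ have causal $\xi$. As $\varepsilon\to0$, the direction of the coordinate chord from $\gamma_1(-\varepsilon)$ to $\gamma_2(\varepsilon)$ tends to that of the future timelike vector $k_1+k_2$. For small $\varepsilon$, the derivative of $\rho$ in the chord direction is then at least some $c>0$ almost everywhere near $p$. By Fubini's theorem and continuity, $\rho$ increases strictly along the chord. But $\rho$ vanishes at both ends, which proves the claim.

Take $q_j\in W$ tending to $p$, and rays $\lambda_j\subset W$ through $q_j$. A subsequence converges to a ray $\lambda$ through $p$, with tangent $k$, and we may assume $\lambda\ne\gamma_1$. The squared geodesic interval between $\lambda(\varepsilon)$ and $\gamma_1(\pm\varepsilon)$ is
$$\mp2\varepsilon^2g(k,k_1)+O(\varepsilon^3),\qquad g(k,k_1)>0 .$$
For small fixed $\varepsilon$ and large $j$, the two intervals from $\lambda_j(\varepsilon)$ therefore have opposite signs. So some point of $\gamma_1$ is null separated from $\lambda_j(\varepsilon)\in W$, or equal to it. By Lemma 3 that point lies in $W$, and hence so does all of $\gamma_1$. This gives $p\in W$, a contradiction.

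The statement for $D_-$ follows by reversing the reference orientation.

*Part (a).* Shrink $U$ to a convex normal neighbourhood and use it as the space-time. Call a ray through $x$ *braced at $x$* if it is crossed, at some $y\ne x$, by another ray $c$ on which membership in $H$ is constant near $y$.

Joining the points near $x$ to $c$ gives a null vector field, as in Lemma 3. If $c$ is in $H$ near $y$, the flow towards $c$ preserves $H$. Otherwise the flow away from $c$ does. So Lemma 1 applies at any boundary point with four independent braced directions.

If $p$ is not such a point, its braced directions lie in a hyperplane. The light cone of $p$ then has an open piece $N$ at which every transversal ray changes membership. Take $q\in N$, so that $q\in\partial H$. Let $\gamma$ be any ray through $q$ transversal to $N$, and let $y\ne q$ lie on it. Another ray through $y$, sufficiently close to $\gamma$, crosses $N$ near $q$ and changes membership there. Its membership is therefore constant near $y$. Thus every such $\gamma$ is braced at $q$, and Lemma 1 applies at $q$.

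In either case $\partial H$ is somewhere a Lipschitz graph, so $H$ has inner points. A ray transversal at a regular point joins an outer point to an inner point. All nearby rays do the same, so they are all direct or all reversed. Hence $U$ meets $D_+\cup D_-$. Reversing every arrow gives the statement about signals arriving at $p$. ∎

### C. Curvature on a wall

Let $n$ be the normal of a photon surface and let $Y_1,Y_2,Y_3$ be tangent vectors. Since the surface is umbilic [8,9], the Codazzi equation expresses $R(Y_1,Y_2,Y_3,n)$ in the form
$$\omega(Y_1)\,g(Y_2,Y_3)-\omega(Y_2)\,g(Y_1,Y_3)$$
for some one-form $\omega$. Subtracting the Ricci terms preserves this form. The Weyl tensor $C$ is trace-free, so its one-form must vanish. This gives the classical identity
$$C(Y_1,Y_2,Y_3,n)=0. \tag{2}$$

## IV. Below the horizon

Consider the interior rays of Schwarzschild space-time with $E\le0$, and put $\beta=-E/L\in[0,\infty]$. By (1), each of them keeps constant the function
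$$\varphi_\beta=t+I_\beta(r),\qquad I_\beta(r)=\int_0^r\frac{\beta\,dr}{F\sqrt{\beta^2+F/r^2}},$$
where $I_\infty=-r_*$.

We label such a ray by two numbers. The first, $a=\varphi_\beta$, is the value of $t$ at which it meets the singularity. The second, $b$, is the limit of $t-r_*$ at its past end:
$$b=a+\Delta(\beta),\qquad \Delta(\beta)=\int_0^{r_S}\left(1-\frac{\beta}{\sqrt{\beta^2+F/r^2}}\right)\frac{dr}{F}.$$
The function $\Delta$ decreases continuously and strictly from $\Delta(0)=\infty$ to $\Delta(\infty)=0$. The labels thus range over $a\in\mathbb R$ and $a\le b\le\infty$. Outgoing radial rays have $b=a$.

The rays with labels $(a,b)$ sweep out the hypersurface $\Lambda(a,b)=\{\varphi_\beta=a\}$. For $a<b$ it is one of the symmetric photon surfaces studied in [10,11].

Towards the future, $\varphi_\beta$ increases strictly along rays with $\beta'>\beta$. It decreases strictly along rays with $\beta'<\beta$ and along rays with $E>0$. On a ray with labels $(a',b')$ and $\beta'\ne\beta$, the difference $\varphi_\beta-a$ runs from $b'-b$ to $a'-a$. Consequently this ray crosses $\Lambda(a,b)$
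$$
\begin{aligned}
&\text{with }\beta'>\beta\quad\text{if and only if}\quad a<a',\ b'<b,\\
&\text{with }\beta'<\beta\quad\text{if and only if}\quad a'<a,\ b<b'.
\end{aligned} \tag{3}
$$

**Theorem 2.** *Take a consistent Schwarzschild scenario in which all rays visiting the exterior are direct. There is a unique nondecreasing, left-continuous function $B:\mathbb R\to(-\infty,\infty]$ with $B(a)\ge a$ such that:*

*(i) every ray with $b<B(a)$ is reversed;*

*(ii) every ray with $b>B(a+)$ is direct, except possibly for a family of pairwise disjoint rays.*

*Conversely, for every such $B$, reversing exactly the rays with $b<B(a)$ gives a consistent scenario.*

Here $B(a+)$ is the limit from the right.

*Proof. The shape of a wall.* The rays with $E>0$ show that every interior event is in $D_+$. The open set $X$ avoids the exterior, so it lies in the interior. Let $W$ be a wall with normal $n$.

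On bivectors the Schwarzschild Weyl tensor acts as a nonzero multiple of $3\Pi-1$. Here $\Pi$ projects onto the span of the $(t,r)$ bivector and the angular bivector. Equation (2) says that $n\wedge C(n\wedge Y)=0$ for all $Y$. Split $n=n_1+n_2$ into its $(t,r)$ part and its angular part. Taking $Y$ in the $(t,r)$ plane gives $n_2\wedge n_1\wedge Y=0$. Therefore $n_1=0$ or $n_2=0$.

If $n$ were angular, reversing the angular part of a null vector would preserve $E$ and change the side to which the ray crosses $W$. Direct rays would then cross in both directions, which is impossible. So $W$ is tangent to the symmetry spheres, and locally it is swept out by rotating any one of its tangent rays.

That ray has $E\le0$, since otherwise neighbouring direct rays would again cross in both directions. It is not radial, because $W$ is timelike. Thus $W$ coincides locally with some $\Lambda(a,b)$, $a<b$.

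The same description holds along every tangent ray, since these rays stay in $W$. Any two points of $\Lambda(a,b)$ can be joined by a broken ray within it. (Locally, compose the flows of three independent null geodesic fields tangent to it, and then use connectedness.) Hence all of $\Lambda(a,b)$ is a wall. The rays with $E>0$ show that signals cross it towards decreasing $\varphi_\beta$. Every ray crossing it with $\beta'>\beta$ is therefore reversed.

*The function $B$.* Define
$$B(x)=\sup\bigl(\{x\}\cup\{b:\ \Lambda(a,b)\text{ is a wall with }a<x\}\bigr).$$
It is nondecreasing and left-continuous. If $b'<B(a')$, there is a wall with $a<a'$ and $b'<b$. By (3) the rays with labels $(a',b')$ are reversed, which proves (i).

Suppose a reversed ray with labels $(a',b')$ meets $X$. At that event it either lies in a wall or crosses one with $\beta'>\beta$. In both cases $b'\le B(a'+)$. Reversed rays with $b'>B(a'+)$ therefore avoid $X$, and they are pairwise disjoint by Theorem 1(b). This proves (ii).

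If two such functions satisfied $B(x)<\tilde B(x)$, left continuity would give labels $a<b$ with $B(a+)<b<\tilde B(a)$. All rays with these labels would be reversed. Some of them intersect, contrary to (ii). So $B$ is unique.

*The converse.* Given $B$, consider its completed graph
$$\Gamma=\{(a,b):\ B(a)\le b\le B(a+)\}.$$
This is a connected curve along which both labels are nondecreasing. For two of its points, the difference between the values of $t$ on the corresponding hypersurfaces $\Lambda$ is either a positive constant or a strictly monotone function of $r$ with nonnegative limits. The hypersurfaces are therefore disjoint and ordered by $t$.

At fixed $r$, the value $t=a-I_\beta(r)$ is continuous along $\Gamma$ and lies between $a-I_\infty(r)$ and $a$. It thus takes every real value, and each interior event lies on exactly one leaf $\Lambda(a,b)$ with $(a,b)\in\Gamma$.

Let a signal start from this leaf along a ray not contained in it. There are three cases.

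- If $E>0$, the ray is direct.
- If $\beta'>\beta$, then (3) gives $b'<b\le B(a+)\le B(a')$, so the ray is reversed.
- If $\beta'<\beta$, then (3) gives $b'>b\ge B(a)\ge B(a')$, so the ray is direct.

In each case $\varphi_\beta$ decreases along the arrow, and the signal passes to a strictly lower leaf. A loop in the interior would have to stay in one leaf. All rays in a leaf have the same labels and hence the same orientation, so $r$ would be strictly monotone around the loop. This is impossible.

Signals cannot leave the interior. Outside it all rays are direct and there are no closed causal curves. The scenario is therefore consistent. ∎

The continuous scenario of [1] has $B(a)=a$, and the discontinuous one has $B=\infty$. The scenarios invariant under time translations have $B(a)=a+d$ with $0\le d\le\infty$. Spherical symmetry of the arrows was not assumed. It follows from consistency, apart from the rays left undecided by the theorem.

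Some rays must be left undecided. For example, one may reverse only the outgoing radial rays in the interior. Then $v-u$ is nondecreasing along signals and is constant only on these mutually disjoint rays, so no loop appears. This scenario has $B(a)=a$. The arrows on the horizon generators are also free.

We can now evaluate the communication weight of [1] for a small three-dimensional body. Let its four-velocity be $V$, with energy $\mathcal E=g(\partial_t,V)>0$. Neighbouring constituents separated along a unit direction $m$ exchange light along the rays tangent to $V\pm m$. Define $Q$ as the fraction of directions $m$ for which these two rays carry signals in opposite spatial directions.

The two rays have energies $\mathcal E\mp\sqrt{\mathcal E^2+F}\,\cos\vartheta$, where $\vartheta$ is the angle between $m$ and the spatial part of $\partial_t$. Both are direct when both energies are positive. Hence in every scenario of Theorem 2
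$$Q\ge\frac{\mathcal E}{\sqrt{\mathcal E^2+F}},$$
with equality in the discontinuous scenario. For $\mathcal E=1$ the bound is $\sqrt{r/r_S}$.

Thus $Q\to1$ at the horizon. The abrupt loss of contact found in [1] occurs because a radial rod lies on the axis of the cone of reversed rays, and that cone opens from zero width.

## V. Causal structure of a rotating black hole

Let $P=C_{\mu\nu\rho\sigma}\,{}^*C^{\mu\nu\rho\sigma}$ be the Chern–Pontryagin scalar. On a photon surface, expand it in an orthonormal frame containing $n$. In each term, one of the two Weyl factors has $n$ in exactly one of its two index pairs. By (2), $P$ vanishes on every photon surface.

**Theorem 3.** *Suppose that no nonempty open set of a space-time is covered by photon surfaces. This holds if $P\ne0$ on a dense set. Then for every consistent scenario, one of the two time orientations has the following properties.*

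*(i) Whenever $x\ll y$, a signal runs from $x$ to $y$.*

*(ii) The reversed rays are achronal, pairwise disjoint, and nowhere dense among all rays.*

*Proof.* The set $X$ is open and covered by walls, so it is empty.

*Step 1.* Let $x,y\in D_+$, with $x\ll y$ within a sufficiently small convex neighbourhood. The future cone of $x$ meets the past cone of $y$ in a sphere. Each point of that sphere gives a path from $x$ to $y$ with two null legs, and different points use different rays at both ends. By Theorem 1(b), at most two of these paths contain a reversed leg. So a signal runs from $x$ to $y$.

*Step 2.* Two distinct rays through an event of $D_+$ cannot both be limits of reversed rays. Otherwise, for small $\varepsilon$, nearby reversed rays $\gamma_1,\gamma_2$ would satisfy $\gamma_1(-\varepsilon)\ll\gamma_2(\varepsilon)$ and $\gamma_2(-\varepsilon)\ll\gamma_1(\varepsilon)$ within $D_+$. Step 1 would give the loop
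$$\gamma_1(-\varepsilon)\to\gamma_2(\varepsilon)\to\gamma_2(-\varepsilon)\to\gamma_1(\varepsilon)\to\gamma_1(-\varepsilon).$$

Among the rays meeting $D_+$, those with a neighbourhood of direct rays are therefore dense. Each of these lies entirely in $D_+$. The rays meeting both $D_+$ and $D_-$ form an open set, so this set is empty.

*Step 3.* Let $G$ be the interior of $\overline{D_+}$. If a ray met both $G$ and $D_-$, a nearby ray would meet both $D_+$ and $D_-$. So no ray meets both $G$ and $D_-$.

Every event on a ray meeting $G$ therefore has a neighbourhood disjoint from $D_-$. By Theorem 1(a), that event belongs to $G$. Any two events can be joined by a broken ray, by the map $\Phi_x$ of Lemma 1 applied to null geodesic fields. Hence $G$ is empty or is the whole space-time. After changing the reference orientation if necessary, $D_+$ is dense.

*Step 4.* Let $x\ll y$. By Theorem 1(a), there are $x',y'\in D_+$ with $x'\ll y'$, a signal from $x$ to $x'$, and a signal from $y'$ to $y$. Subdivide a timelike curve from $x'$ to $y'$ finely, and move its vertices slightly into $D_+$. Applying Step 1 to each piece proves (i).

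Given (i), the loop argument of Step 2 applies at every event. The reversed rays are thus pairwise disjoint and nowhere dense.

Finally, suppose that $x\ll y$ lie on one reversed ray. If $y$ is later than $x$ on the ray, the ray returns the signal of (i) to $x$. Otherwise $y\ll y$, and (i) gives a loop directly. This proves achronality. ∎

For Kerr space-time with mass $M>0$ and angular momentum $M\alpha$, the scalar $P$ is a nonzero numerical multiple of [14]
$$\frac{M^2\,\operatorname{Im}\,(r+i\alpha\cos\theta)^6}{(r^2+\alpha^2\cos^2\theta)^6}.$$
For $\alpha\ne0$ this is nonzero on a dense set. **Theorem 3 therefore applies to every connected open region of Kerr space-time, however slow the rotation.** If the region includes part of the exterior, observations there select the remaining global sign. Reversing even two intersecting rays then creates a loop, so no counterpart of the discontinuous scenario is consistent.

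The exceptional rays in (ii) can occur. In a causal space-time one may reverse just the disjoint generators of a smooth event horizon, since a signal that leaves the horizon cannot return to it.

The role of photon surfaces is also sharp. Suppose a causal space-time carries a function without critical points whose level sets are photon surfaces. Each ray either stays in one level set or is transversal to all those it meets. Make the former rays direct, and orient the latter towards increasing values of the function. This scenario is consistent, and $X$ is the whole space-time.

## VI. Conclusions

The arrow of time on light rays has been studied here with the absence of signal loops as the only requirement. That requirement forces smooth one-way photon surfaces to pass through every event where direct and reversed beams meet.

Inside the Schwarzschild horizon such surfaces are plentiful. The ambiguity noticed in [1] is therefore free of loops, and it is much larger than a choice between two scenarios. Up to the borderline and exceptional rays specified in Theorem 2, it amounts to the choice of one monotone function. In none of these scenarios does the communication weight of a small three-dimensional body jump at the horizon. These statements are kinematical, and we do not claim that a field theory realizes the nonstandard scenarios.

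The ambiguity depends on the special curvature of the nonrotating solution. Whenever the Chern–Pontryagin scalar is nonzero on a dense set, and in particular for every rotating Kerr black hole, the exterior arrow determines the interior one on an open dense set of rays. This includes rays that never visit the exterior.

## References

1. M. Gawełczyk, J. Polonyi, A. Radosz and A. Siwek, *Exchange of signals around the event horizon in Schwarzschild space-time*, arXiv:1201.4250.
2. K. Kassner, *Why ghosts don't touch: a tale of two adventurers falling one after another into a black hole*, arXiv:1608.07511.
3. A. V. Toporensky and O. B. Zaslavskii, *Redshift of a photon emitted along the black hole horizon*, arXiv:1611.09807.
4. H. V. Ovcharenko and O. B. Zaslavskii, *Dynamics of redshift/blueshift during free fall under the Schwarzschild horizon*, arXiv:2309.12175.
5. A. Aynbund and V. V. Kiselev, *Causal space-time structure and non-Hausdorff extension of Schwarzschild black hole interior*, arXiv:2607.09506.
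6. E. Minguzzi, *In a distinguishing spacetime the horismos relation generates the causal relation*, arXiv:0904.3263.
7. H. Reichenbach, *The Direction of Time* (University of California Press, 1956).
8. C.-M. Claudel, K. S. Virbhadra and G. F. R. Ellis, *The geometry of photon surfaces*, arXiv:gr-qc/0005050.
9. V. Perlick, *On totally umbilic submanifolds of semi-Riemannian manifolds*, Nonlinear Anal. **63**, e511 (2005).
10. C. Cederbaum and G. J. Galloway, *Photon surfaces with equipotential time-slices*, arXiv:1910.04220.
11. C. Cederbaum and M. Wolff, *Some new perspectives on the Kruskal–Szekeres extension with applications to photon surfaces*, arXiv:2310.06946.
12. C. Cederbaum and S. Jahns, *Geometry and topology of the Kerr photon region in the phase space*, arXiv:1904.00916.
13. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973), Sec. 6.3.
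14. C. Cherubini, D. Bini, S. Capozziello and R. Ruffini, *Second order scalar invariants of the Riemann tensor: applications to black hole spacetimes*, Int. J. Mod. Phys. D **11**, 827 (2002).
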